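\documentclass[11pt,reqno]{amsart}
\usepackage[top=1in,bottom=1in,left=1.2in,right=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\mR}{\mathbb R}
\newcommand{\mS}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\p}{\partial}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title[An elementary proof of the supercritical Schauder estimate]{An Elementary Proof of the Schauder Estimate for Non-local Equations with Drift: The Supercritical Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Schauder estimate of Li and Zhao for parabolic equations with a non-degenerate $\alpha$-stable operator, $\alpha\in(0,1)$, and a $\beta$-H\"older drift, $\beta\in(1-\alpha,1)$. The weak maximum principle is applied to the squared length of a mollified gradient. No Fourier analysis, conic decomposition or compactness argument is needed.
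\end{abstract}

\maketitle

\section{Introduction and main estimate}

This note concerns the H\"older regularity of solutions to the Cauchy problem
\begin{equation}\label{eq:PDE}
    \cA u:=\p_tu+\lambda u-Lu-b\cdot\nabla u=h,\qquad u(0)=f,
\end{equation}
on $Q:=[0,T]\times\mR^d$, where $\lambda\geq0$ and $b:Q\to\mR^d$. For $\alpha\in(0,1)$ and $\varphi\in C^1_b(\mR^d)$, the operator $L$ is given by
\[
    L\varphi(x):=\int_{\mR^d}\bigl(\varphi(x+z)-\varphi(x)\bigr)\nu(\dd z)
    =\int_{\mS^{d-1}}\int_0^\infty\bigl(\varphi(x+r\theta)-\varphi(x)\bigr)
    \frac{\dd r}{r^{1+\alpha}}\,\mu(\dd\theta).
\]
It generates an $\alpha$-stable process $Z$ with L\'evy measure $\nu$ and spectral measure $\mu$. Up to time reversal, \eqref{eq:PDE} is the Kolmogorov equation of $\dd X_t=b(t,X_t)\,\dd t+\dd Z_t$.

The non-negative measure $\mu$ may be singular and non-symmetric. We ask only that $M_\mu:=\mu(\mS^{d-1})$ be finite and that
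\begin{equation}\label{eq:mu}
    \int_{\mS^{d-1}}|e\cdot\theta|^\alpha\,\mu(\dd\theta)\geq\kappa>0
    \qquad\text{for all }e\in\mS^{d-1}.
    \tag{{\bf A}}
\end{equation}

The result to be proved is due to Li and Zhao \cite[Theorem 1.1]{LZ26}.

\begin{theorem}\label{thm:main}
Let $\alpha\in(0,1)$, $\beta\in(1-\alpha,1)$ and $s:=\alpha+\beta$, and let \eqref{eq:mu} hold. If $b,h\in L^\infty_TC^\beta_x$, $f\in C^s$, and $u\in C^1_b(Q)$ solves \eqref{eq:PDE}, then
\begin{equation}\label{eq:pre}
    [u]_{L^\infty_T\dot C^s_x}\leq C\Bigl([f]_{\dot C^s}+[h]_{L^\infty_T\dot C^\beta_x}
    +[b]_{L^\infty_T\dot C^\beta_x}\|\nabla u\|_{L^\infty_TL^\infty_x}\Bigr).
\end{equation}
If $\lambda>0$, then also
\begin{equation}\label{eq:final}
    \|u\|_{L^\infty_TC^s_x}\leq
    C\Bigl(1+[b]_{L^\infty_T\dot C^\beta_x}^{s/(s-1)}\Bigr)\|f\|_{C^s}
    +C\Bigl(1+\lambda^{-1}+\lambda^{-1}[b]_{L^\infty_T\dot C^\beta_x}^{s/(s-1)}\Bigr)
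    \|h\|_{L^\infty_TC^\beta_x}.
\end{equation}
In both estimates $C=C(d,\alpha,\beta,\kappa,M_\mu)$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The statement in \cite{LZ26} is for smooth bounded solutions. A bounded gradient is implicit in that notion: $L$ is defined there on $C^1_b$, and the passage from \eqref{eq:pre} to \eqref{eq:final} absorbs $\|\nabla u\|_\infty$. We need no more than this. The equation makes $\p_tu$ bounded, and the finiteness of $[u]_{L^\infty_T\dot C^s_x}$ is part of the conclusion.
\item Since $b$ and $h$ are only measurable in time, equations and differential inequalities are required to hold on $\mR^d$ for almost every $t$.
\end{enumerate}
\end{remark}

When $\alpha<1$, the drift is of higher order than $L$ and is not a lower order perturbation. Silvestre \cite{Sil12} obtained the Schauder estimate for the fractional Laplacian under the condition $\alpha+\beta>1$. Interest in general stable operators comes largely from pathwise uniqueness for the associated SDE, as in Priola's work \cite{Pri12}.

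Chaudru de Raynal, Menozzi and Priola \cite{CMP20} used heat kernel bounds, which cover all non-degenerate symmetric stable operators when $\beta<\alpha$, and so force $\alpha>1/2$. Littlewood--Paley methods were used in \cite{CZZ21,LZ22,SX23}. The H\"older estimate stated in \cite{SX23} rests on the frequency-localized maximum principle of Wang and Zhang \cite{WZ11}. As observed in \cite{LZ26}, that principle is not directly applicable to general $\mu$.

Li and Zhao settled the whole range by splitting each dyadic block into cones adapted to $\mu$. They locate the spectrum of the restriction of each piece to a line, and prove a one-dimensional maximum principle for band-limited functions by compactness and analyticity. The Besov characterization of $\dot C^s$ then gives \eqref{eq:pre}. We know of no other proof of the theorem in this generality.

\medskip

The proof below needs none of these steps. We apply the maximum principle to $|\nabla w|^2$, where $w$ is a mollified derivative of $u$. The equation for $|\nabla w|^2$ contains the dissipation term
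\[
    \int_{\mR^d}|\nabla w(x+z)-\nabla w(x)|^2\,\nu(\dd z).
\]
By the fundamental theorem of calculus, the jumps in direction $\theta$ control $|\theta\cdot\nabla w(x)|^2$, up to a lower order term. By \eqref{eq:mu}, these components together control $|\nabla w(x)|^2$. Every direction is thus used at once, and none has to be selected.

The tools have well-known sources. Working with $|\nabla w|^2$ is Bernstein's method, developed for non-local operators in \cite{CDV22,RTW23}, and the identity \eqref{eq:square} goes back to C\'ordoba and C\'ordoba \cite{CC04}. Lemma \ref{lem:interp} is a version of the nonlinear lower bound of Constantin and Vicol \cite[Theorems 2.2 and 2.5]{CV12}, and is close to an interpolation inequality of Ros-Oton, Torres-Latorre and Weidner \cite[Section 3]{RTW23}. Those inequalities concern jump measures with a differentiable density. Deducing a Schauder estimate from bounds on mollifications is Trudinger's method \cite{Tru86}; see also \cite{Bak12}. The commutator estimate and the deduction of \eqref{eq:final} from \eqref{eq:pre} are standard and run as in \cite{LZ26}. What we add is that the Constantin--Vicol bound for the \emph{full} gradient holds for every $\mu$ satisfying \eqref{eq:mu}, and that it suffices for Theorem \ref{thm:main}. No result from the papers cited is used in the proof.

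\medskip

We end the introduction with notation. Put $\gamma:=s-1\in(0,1)$. For a function $g$ on $\mR^d$ and $\sigma\in(0,1)$, set
\[
    [g]_\sigma=[g]_{\dot C^\sigma}:=\sup_{x\neq y}\frac{|g(x)-g(y)|}{|x-y|^\sigma},
    \qquad [g]_s=[g]_{\dot C^s}:=[\nabla g]_\gamma,
\]
and $\|g\|_{C^\beta}:=\|g\|_\infty+[g]_\beta$, $\|g\|_{C^s}:=\|g\|_\infty+\|\nabla g\|_\infty+[g]_s$. For functions on $Q$, the prefix $L^\infty_T$ denotes the essential supremum in $t$, and we abbreviate the resulting quantities again by $\|g\|_\infty$, $[g]_\sigma$ and $[g]_s$. The space $C^1_b(Q)$ consists of those $g$ for which $g$, $\p_tg$ and $\nabla g$ are bounded and continuous. Operators act on vector fields componentwise, and $|\cdot|$ is the Euclidean norm. The letter $C$ denotes constants depending only on $d,\alpha,\beta,\kappa,M_\mu$.

\section{Maximum principles}

\subsection{The weak maximum principle}

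The first lemma is classical. We include the proof because the supremum need not be attained.

\begin{lemma}\label{lem:mp}
Let $F\in C^1_b(Q)$, $a>0$ and $A\in\mR$. If $F(0,\cdot)\leq A$ and
\[
    (\p_t-L-b\cdot\nabla)F\leq a(A-F),
\]
then $F\leq A$ on $Q$.
\end{lemma}

\begin{proof}
The inequality
\[
    a(F-A)\leq-\p_tF+LF+\|b\|_\infty|\nabla F|
\]
holds for almost every $t$, and hence on all of $Q$, since both sides are continuous. The function $\phi(x):=\log\sqrt{1+|x|^2}$ satisfies $|\nabla\phi|\leq1$ and $\phi(x+z)-\phi(x)\leq\log(1+|z|)$. Also $c:=\int\log(1+|z|)\,\nu(\dd z)$ is finite.

For $\eta>0$, let $(t_0,x_0)$ be a maximum point of $F-\eta\phi$ on $Q$. If $t_0=0$, then $F(t_0,x_0)\leq A$. If $t_0>0$, then $\p_tF\geq0$, $LF\leq\eta c$ and $|\nabla F|\leq\eta$ at $(t_0,x_0)$. As $\phi\geq0$, in both cases
\[
    F-\eta\phi\leq F(t_0,x_0)\leq A+\eta(c+\|b\|_\infty)/a\quad\text{on }Q.
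\]
Let $\eta\to0$.
\end{proof}

\subsection{A maximum principle for gradients}

For $V\in C^1_b(\mR^d;\mR^d)$, expanding the square gives
\begin{equation}\label{eq:square}
    L|V|^2=2V\cdot LV+\Gamma(V),\qquad
    \Gamma(V)(x):=\int_{\mR^d}|V(x+z)-V(x)|^2\,\nu(\dd z).
\end{equation}
By H\"older's inequality, \eqref{eq:mu} implies
\begin{equation}\label{eq:mu2}
    \int_{\mS^{d-1}}|\theta\cdot\xi|^2\,\mu(\dd\theta)\geq\kappa_0|\xi|^2,
    \quad \xi\in\mR^d,\qquad\text{where }\kappa_0:=\kappa^{2/\alpha}M_\mu^{1-2/\alpha}.
\end{equation}
The next lemma is the only place where non-degeneracy enters.

\begin{lemma}\label{lem:interp}
Let $w:\mR^d\to\mR$ satisfy $\nabla w\in C^1_b$. For all $x\in\mR^d$ and $R>0$,
\[
    \kappa_0|\nabla w(x)|^2\leq 2R^\alpha\,\Gamma(\nabla w)(x)+2M_\mu R^{2\gamma-2}[w]_\gamma^2.
\]
\end{lemma}

\begin{proof}
For every $\theta\in\mS^{d-1}$,
\begin{equation}\label{eq:ftc}
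    \theta\cdot\nabla w(x)=\frac{w(x+R\theta)-w(x)}{R}
    -\frac1R\int_0^R\theta\cdot\bigl(\nabla w(x+r\theta)-\nabla w(x)\bigr)\,\dd r.
\end{equation}
The Cauchy--Schwarz inequality and the bound $R^{-1}\leq R^\alpha r^{-1-\alpha}$ for $r\leq R$ give
\[
    |\theta\cdot\nabla w(x)|^2\leq2R^{2\gamma-2}[w]_\gamma^2
    +2R^\alpha\int_0^R|\nabla w(x+r\theta)-\nabla w(x)|^2\frac{\dd r}{r^{1+\alpha}}.
\]
Integrate against $\mu(\dd\theta)$ and use \eqref{eq:mu2}.
\end{proof}

\begin{lemma}[Gradient maximum principle]\label{lem:grad}
Let $w:Q\to\mR$ satisfy $\nabla w\in C^1_b(Q)$ and $[w]_\gamma<\infty$. For every $R>0$,
\[
    \|\nabla w\|_\infty\leq\|\nabla w(0)\|_\infty
    +CR^\alpha\|\cA(\nabla w)\|_\infty+CR^{\gamma-1}[w]_\gamma.
\]
\end{lemma}

\begin{proof}
Put $V:=\nabla w$, $F:=|V|^2$, $N:=\|\cA V\|_\infty$ and $a:=\kappa_0/(4R^\alpha)$. By \eqref{eq:square},
\[
    (\p_t-L-b\cdot\nabla)F=2V\cdot\cA V-2\lambda F-\Gamma(V).
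\]
We have $2V\cdot\cA V\leq aF+N^2/a$, while Lemma \ref{lem:interp} says that
\[
    \Gamma(V)\geq2aF-M_\mu R^{2\gamma-2-\alpha}[w]_\gamma^2.
\]
Since $\lambda\geq0$, the hypotheses of Lemma \ref{lem:mp} hold with
\[
    A:=\|V(0)\|_\infty^2+16\kappa_0^{-2}R^{2\alpha}N^2+4\kappa_0^{-1}M_\mu R^{2\gamma-2}[w]_\gamma^2.
\]
Hence $|V|^2\leq A$, and the claim follows by taking square roots.
\end{proof}

\begin{remark}
The following example, which is not needed later, shows why we use the whole gradient. Let $d=2$ and let $\mu$ be carried by the coordinate axes. The function $q(r):=\frac{128}{93}(1-\cos^8r)$ has mean one and takes values in $[0,\sqrt2]$. Thus $g(x):=1-q(x_1)q(x_2)$ is a trigonometric polynomial of mean zero with $g(0)=\|g\|_\infty=1$. It equals $1$ on both axes, so $Lg(0)=0$. Yet $g$ has its spectrum in an annulus, and it is the derivative of a bounded function in any direction of irrational slope. So neither a dyadic block nor a single directional derivative need be damped at its maximum.
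\end{remark}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}
Let $p_r(y):=(2\pi r^2)^{-d/2}\exp(-|y|^2/2r^2)$. Fix $e\in\mS^{d-1}$ and put
\[
    v:=\p_eu,\qquad v_r:=p_r*v,\qquad K:=[h]_\beta+[b]_\beta\|\nabla u\|_\infty,
\]
where convolution is in $x$ only.

\medskip
\noindent\emph{Step 1: the mollified equation.}
We have $\nabla v_r=k_r*u\in C^1_b(Q)$, where $k_r:=\nabla\p_ep_r$. The kernels $k_r$ and $\nabla p_r$ have integral zero, and by scaling
\[
    \int_{\mR^d}|y|^\beta|k_r(y)|\,\dd y\leq Cr^{\beta-2},\qquad
    \int_{\mR^d}|y|^\gamma|\nabla p_r(y)|\,\dd y\leq Cr^{\gamma-1}.
\]
Convolution commutes with $\p_t+\lambda-L$, so \eqref{eq:PDE} yields, with $t$ omitted,
\[
    \cA(\nabla v_r)(x)=\int_{\mR^d}k_r(y)\Bigl[h(x-y)-h(x)
    +\bigl(b(x-y)-b(x)\bigr)\cdot\nabla u(x-y)\Bigr]\dd y.
\]
Therefore $\|\cA(\nabla v_r)\|_\infty\leq Cr^{\beta-2}K$. At $t=0$,
\[
    |\nabla v_r(0,x)|=\Bigl|\int_{\mR^d}\nabla p_r(y)\bigl(\p_ef(x-y)-\p_ef(x)\bigr)\dd y\Bigr|
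    \leq Cr^{\gamma-1}[f]_s.
\]
Moreover $[v_r]_\gamma<\infty$, because $v_r$ and $\nabla v_r$ are bounded. Lemma \ref{lem:grad} now gives, for all $r,R>0$,
\begin{equation}\label{eq:scale}
    \|\nabla v_r\|_\infty\leq C\bigl(r^{\gamma-1}[f]_s+R^\alpha r^{\beta-2}K+R^{\gamma-1}[v_r]_\gamma\bigr).
\end{equation}

\medskip
\noindent\emph{Step 2: proof of \eqref{eq:pre}.}
Fix $\eps>0$ and let $H:=[v_\eps]_\gamma<\infty$. Let $\delta\in(0,1)$. Given $x\neq y$, set
\[
    \ell:=|x-y|,\qquad r:=\sqrt{\eps^2+\delta^2\ell^2},\qquad R:=\ell/\delta.
\]
The semigroup property of the Gaussian gives $v_r=p_{\delta\ell}*v_\eps$, so that
\[
    [v_r]_\gamma\leq H,\qquad\|v_r-v_\eps\|_\infty\leq C(\delta\ell)^\gamma H.
\]
Using \eqref{eq:scale} together with $r\geq\delta\ell$ and $\alpha+\beta-1=\gamma$, we find for every $t$
\begin{align*}
    |v_\eps(t,x)-v_\eps(t,y)|
    &\leq2\|v_r-v_\eps\|_\infty+\ell\,\|\nabla v_r\|_\infty\\
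    &\leq C\ell^\gamma\Bigl((\delta^\gamma+\delta^{1-\gamma})H
    +\delta^{\gamma-1}[f]_s+\delta^{\beta-\alpha-2}K\Bigr).
\end{align*}
Fix $\delta$ so that $C(\delta^\gamma+\delta^{1-\gamma})\leq1/2$. Dividing by $\ell^\gamma$ and taking the supremum over $t,x,y$, we get $H\leq H/2+C([f]_s+K)$. Hence
\[
    [v_\eps]_\gamma\leq C([f]_s+K),
\]
uniformly in $\eps$ and $e$. Since $v_\eps\to\p_eu$ pointwise as $\eps\to0$, this proves \eqref{eq:pre}. In particular $[u]_s<\infty$.

\medskip
\noindent\emph{Step 3: proof of \eqref{eq:final}.}
Let $\lambda>0$. Lemma \ref{lem:mp} with $F=\pm u$ and $a=\lambda$ gives
\begin{equation}\label{eq:sup}
    \|u\|_\infty\leq\|f\|_\infty+\lambda^{-1}\|h\|_\infty.
\end{equation}
The identity \eqref{eq:ftc}, applied to $u(t,\cdot)$, gives
\begin{equation}\label{eq:interp}
    \|\nabla u\|_\infty\leq2R^{-1}\|u\|_\infty+R^\gamma[u]_s,\qquad R>0.
\end{equation}
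Let $C_1$ be the constant in \eqref{eq:pre}, and insert \eqref{eq:interp} into \eqref{eq:pre} with $R^{-\gamma}=1+2C_1[b]_\beta$. The coefficient of $[u]_s$ on the right is then at most $1/2$. As $1+1/\gamma=s/(s-1)$, we obtain
\[
    [u]_s\leq C\bigl([f]_s+[h]_\beta\bigr)+C\bigl(1+[b]_\beta^{s/(s-1)}\bigr)\|u\|_\infty.
\]
Finally, \eqref{eq:interp} with $R=1$ shows that $\|u\|_{L^\infty_TC^s_x}\leq3\|u\|_\infty+2[u]_s$. Together with \eqref{eq:sup}, this is \eqref{eq:final}.
\end{proof}

\end{document}
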